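# Short proofs of Dranishnikov's theorems on the dimension of the Higson corona

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dranishnikov proved that the covering dimension of the Higson corona of a proper metric space equals the dimension defined by extending proper asymptotically Lipschitz maps to Euclidean spaces. He also proved that it equals the asymptotic dimension when the latter is finite. We give short proofs of both theorems in full generality. The first rests on an explicit extension formula, the second on a coloring argument.

**Table of contents**

§1 Introduction

§2 Higson maps and weights

§3 Extension of maps

§4 Asymptotic dimension

§5 Open problem

## §1 Introduction

The dimension of a compact space can be measured by covers or by extending maps to spheres. Each method has a large scale version for a proper metric space $X$. Covers lead to Gromov's asymptotic dimension $\operatorname{asdim}X$ [Gr], which Yu connected with the Novikov conjecture [Y]. Extension of maps leads to Dranishnikov's coarse dimension $\dim^cX$. A third invariant is the ordinary dimension of the Higson corona $\nu X$.

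These invariants are compared in §7 of *Asymptotic Topology* [Dr], whose arXiv numbering we use. The theorem announced there as the main result is

$$\dim^cX=\dim\nu X\qquad\text{([Dr, Theorem 7.6]).}$$

Its widely used companion, for unbounded $X$, is

$$\operatorname{asdim}X<\infty\ \Longrightarrow\ \operatorname{asdim}X=\dim\nu X\qquad\text{([Dr, Theorem 7.2]).}$$

We prove both. This includes the inequality $\dim\nu X\le\operatorname{asdim}X$ of Dranishnikov, Keesling and Uspenskij [D-K-U], which [Dr] quotes. Apart from general topology, we use only the standard equivalent definitions of $\dim$, of $\operatorname{asdim}$ and of the Higson compactification.

The original proof of the first theorem depends on seven auxiliary statements (4.1–4.6 and 7.5 in [Dr]). They show that half-spaces are absolute extensors, extend the given map to a suitable neighborhood, and extend its norm under a prescribed bound. The later proof of Repovš and Zarichnyi [R-Z], which allows open cones as targets, retains this apparatus. A sublinear analogue is in [C-D-S-V]. We keep Dranishnikov's idea of separating the length of a map from its direction, but replace the seven statements by one short lemma and a formula.

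Dranishnikov proved the second theorem by pushing maps off the top simplices of polyhedra. Brodskiy and Dydak [Br-Dy] simplified his proof by means of auxiliary dimensions and higher Lebesgue numbers. Dydak and Mitra [Dy-M] gave another proof. They establish several equivalent extension properties by gluing maps over annuli, and then translate these into properties of covers. Our proof needs no polyhedra, auxiliary dimensions or gluing over annuli. One inequality comes from composing self-maps of $X$, and the other from compactness of a space of colorings.

In §2 we describe the maps that extend over the corona. In §3 we prove the first theorem, and in §4 the second. These two sections are independent, and each ends with a remark crediting the ideas it borrows. In §5 we discuss the finiteness hypothesis.

## §2 Higson maps and weights

Throughout, $(X,d)$ is a proper metric space with base point $x_0$, and $n\ge0$ is an integer. We write $\|x\|=d(x,x_0)$, and $B_r(x)$ is the closed ball. An *$r$-set* is a subset of $X$ of diameter at most $r$. By convention $d(x,\emptyset)=\infty$.

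A map $f:X\to\mathbb R^l$ is *asymptotically Lipschitz* if $|f(x)-f(y)|\le\lambda d(x,y)+s$ for some constants $\lambda,s$. It is a *morphism* if, in addition, it is continuous and proper. For continuous $f$, proper means that $|f(x)|\to\infty$ as $\|x\|\to\infty$.

A bounded continuous map $u:X\to\mathbb R^l$ is a *Higson map* if $\operatorname{diam}u(B_r(x))\to0$ as $\|x\|\to\infty$, for every $r$. The *Higson compactification* $\bar X$ is the compactification over which exactly the Higson maps extend continuously [Ro]. We denote a map and its extension by the same letter, and bars denote closures in $\bar X$. The space $X$ is open and dense in $\bar X$, and $\nu X=\bar X\setminus X$. A continuous function on $\bar X$ vanishes on $\nu X$ if and only if it tends to $0$ at infinity in $X$.

For a compact Hausdorff space $Y$, the inequality $\dim Y\le n$ is equivalent to each of the following [En, Chapter 3].

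- **(D1)** Every finite open cover $\{U_i\}$ has an open shrinking $\{V_i\}$, that is, a cover with $V_i\subset U_i$, of multiplicity at most $n+1$.
- **(D2)** The same holds with closed sets $V_i$.
- **(D3)** Every continuous map from a closed subset of $Y$ to $S^n$ extends continuously over $Y$.

By *Urysohn functions* of a finite open cover $\{U_i\}$ of $Y$ we mean continuous $u_i:Y\to[0,1]$ with $u_i=0$ outside $U_i$ and $\max_iu_i=1$. They exist by normality.

DEFINITION. Let $u:X\to\mathbb R^l$ be bounded and continuous. A *weight* for $u$ is a continuous asymptotically Lipschitz function $\sigma:X\to[0,\infty)$ such that $\sigma u$ is asymptotically Lipschitz.

**Lemma 2.1.** *Let $u:X\to\mathbb R^l$ be bounded and continuous.*

1. *If $\sigma$ is a weight for $u$, then so is every Lipschitz function $\tau$ with $0\le\tau\le\sigma$.*
2. *The map $u$ is a Higson map if and only if it has a proper weight.*

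*Proof.* Consider the identity
$$\sigma(x)u(x)-\sigma(y)u(y)=\sigma(x)\bigl(u(x)-u(y)\bigr)+\bigl(\sigma(x)-\sigma(y)\bigr)u(y).$$
Since $u$ is bounded, it shows that a continuous asymptotically Lipschitz $\sigma\ge0$ is a weight exactly when there is a constant $C$ with
$$\sigma(x)\,|u(x)-u(y)|\le C\,(1+d(x,y))\quad\text{for all }x,y.\tag{$*$}$$
This proves (1) and the "if" part of (2).

Let $u$ be a Higson map. If it is constant, $\|x\|$ is a proper weight. Otherwise put
$$\rho(x)=\inf\left\{d(x,y)+\frac{1+d(y,z)}{|u(y)-u(z)|}\ :\ y,z\in X,\ u(y)\ne u(z)\right\}.$$
This function is $1$-Lipschitz. Taking $y=x$ shows that it satisfies $(*)$ with $C=1$. If $\rho(x)<N$, there are $y,z$ with
$$d(x,y)<N,\qquad d(y,z)<2N\sup|u|,\qquad |u(y)-u(z)|>1/N.$$
Since $u$ is a Higson map, the last two inequalities confine $y$ to a bounded set depending only on $N$. The first then does the same for $x$. So $\rho$ is proper. ∎

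DEFINITION. Sets $E_0,\dots,E_l\subset X$ *diverge* if, for every $r$, the union of all $r$-sets that meet every $E_i$ is bounded.

The following fact from [D-K-U] is needed only in §4.

**Lemma 2.2.** *If $E_0,\dots,E_l$ diverge, then $\bar E_0\cap\dots\cap\bar E_l\cap\nu X=\emptyset$.*

*Proof.* We may assume that the sets are nonempty. Put $\sigma=1+\sum_id(\cdot,E_i)$. If $\sigma(x)\le N$, then $B_N(x)$ meets every $E_i$, so $\sigma$ is proper. It is a weight for each $u_i=d(\cdot,E_i)/\sigma$, so these are Higson maps. Now $u_i=0$ on $\bar E_i$, whereas $\sum_i u_i=1$ on $\nu X$. ∎

## §3 Extension of maps

DEFINITION [Dr]. We write $\dim^cX\le n$ if, for every closed $A\subset X$, every morphism $A\to\mathbb R^{n+1}$ extends to a morphism $X\to\mathbb R^{n+1}$.

**Theorem 3.1** (Dranishnikov). *For every proper metric space $X$, we have $\dim^cX\le n$ if and only if $\dim\nu X\le n$.*

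*Proof.* 1) Assume that $\dim\nu X\le n$. Let $A\subset X$ be closed, and let $f:A\to\mathbb R^{n+1}$ be a morphism with constants $\lambda,s$. If $A$ is empty, $x\mapsto(\|x\|,0,\dots,0)$ is an extension, so let $A\ne\emptyset$.

It suffices to find a morphism $h:X\to\mathbb R^{n+1}$ with $f-h$ bounded on $A$. Indeed, we can then add to $h$ a bounded Tietze extension of $f-h$.

McShane's formula [McS]
$$g_i(x)=\inf_{a\in A}\bigl(f_i(a)+\lambda d(x,a)\bigr)$$
gives a Lipschitz map $g:X\to\mathbb R^{n+1}$ with $f_i-s\le g_i\le f_i$ on $A$. It remains to make $g$ proper. Put
$$t=1+d(\cdot,A),\qquad \mu=\max\{|g|,t\},\qquad v=g/\mu .$$
The Lipschitz function $\mu$ is proper. Indeed, if $\mu(x)\le N$, then $x$ is within $N$ of a point $a\in A$ with $|g(a)|\le N+N\operatorname{Lip}(g)$, and such points $a$ form a bounded set because $f$ is proper. Since $|v|\le1$ and $\mu v=g$, the function $\mu$ is a proper weight for $v$. Hence $v$ is a Higson map.

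Let $Z=\{\xi\in\bar X:|v(\xi)|=1\}$. By (D3), the restriction of $v$ to $Z\cap\nu X$ extends to a continuous map $\nu X\to S^n$. Together with $v|_Z$, this defines a continuous map on the closed set $Z\cup\nu X$. Tietze's theorem extends it to $u:\bar X\to\mathbb R^{n+1}$. Thus
$$u=v\ \text{ on }Z,\qquad |u|=1\ \text{ on }\nu X .$$
Take a proper Lipschitz weight $\rho$ for $u$, as constructed in Lemma 2.1, and define
$$\boxed{\,h=g-tv+\min\{t,\rho\}\,u.\,}$$

This map is continuous. It is asymptotically Lipschitz by Lemma 2.1(1), since $t\le\mu$ and $\min\{t,\rho\}\le\rho$. On $A$ we have $t=1$, so $h-g$, and hence $f-h$, is bounded there.

To check properness, note that $g-tv=(\mu-t)v$. Wherever $\mu>t$ we have $|v|=1$, and therefore $v=u$. So at every point of $X$,
$$h=\bigl(\mu-t+\min\{t,\rho\}\bigr)u,\qquad\text{whence}\qquad |h|\ge\min\{\mu,\rho\}\,|u|.$$
The right side tends to infinity, since $\mu$ and $\rho$ are proper and $|u|\to1$.

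2) Assume that $\dim^cX\le n$. We verify (D3). Let $C\subset\nu X$ be closed and let $\phi:C\to S^n$ be continuous. Extend $\phi$ to a continuous $v:\bar X\to\mathbb R^{n+1}$, and let $\rho$ be a proper weight for $v$. The set $A=\{x\in X:|v(x)|\ge1/2\}$ is closed in $X$, and $C\subset\bar A$ because $X$ is dense in $\bar X$.

The restriction of $\rho v$ to $A$ is a morphism, so it extends to a morphism $h:X\to\mathbb R^{n+1}$. The map $u=h/(1+|h|)$ has the proper weight $1+|h|$. It is therefore a Higson map, and it takes $\nu X$ to $S^n$. On $A$ we have
$$v-|v|u=\frac{v}{1+\rho|v|},$$
which tends to $0$ at infinity. Hence $v=|v|u$ on $\bar A\cap\nu X$. In particular $u=\phi$ on $C$. ∎

REMARK. Part 2 follows the outline of [Dr], with $\rho$ as a closed formula for the radius constructed there. For the particular weight $\|x\|$, the correspondence between $u$ and $\sigma u$ is used in [C-D-S-V]. The main saving is in part 1, where the norm of $f$ never has to be extended subject to a bound. The correction of $g$ by a multiple of $u$ is in the spirit of Vaserstein's computation of the stable rank of a ring of continuous functions [V].

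## §4 Asymptotic dimension

The inequality $\operatorname{asdim}X\le n$ is defined by either of the following equivalent conditions [Gr], [Be-Dr].

- **(A1)** For every $r$ there is a uniformly bounded cover of $X$ such that each $r$-set meets at most $n+1$ of its members.
- **(A2)** For every $r$ there are $n+1$ uniformly bounded $r$-disjoint families that together cover $X$.

A family is *$r$-disjoint* if distinct members are at distance greater than $r$.

**Proposition 4.1** [D-K-U]. *If $\operatorname{asdim}X\le n$, then $\dim\nu X\le n$.*

*Proof.* For every $r$ there is a map $p:X\to X$, not necessarily continuous, which has $\sup_xd(x,p(x))<\infty$ and takes each $r$-set to at most $n+1$ points. To get it, mark a point in each nonempty member of the cover in (A1), and send $x$ to the marked point of a member containing $x$. We shall compose such maps, using the fact that a further map cannot increase the number of points in an image.

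Let $\{U_i\}$ be a finite open cover of $\nu X$. Let $u=(u_i)$ consist of Urysohn functions of the open cover $\{U_i\cup X\}$ of $\bar X$.

We define maps $q_k:X\to X$ that move points by at most $D_k$, starting with $q_0=\mathrm{id}$ and $D_0=0$. Take $p_k$ as above for $r=k+2D_{k-1}$, and put $D_k=D_{k-1}+\sup_xd(x,p_k(x))$. Since $u$ is a Higson map, there is a ball $K_k\supset B_{k+D_k}(x_0)$ such that
$$\operatorname{diam}u(B_{D_k}(y))\le1/2\quad\text{for }y\notin K_k.$$
Writing $y=q_{k-1}(x)$, set
$$q_k(x)=\begin{cases}y,&y\in K_k,\\ p_k(y),&y\notin K_k.\end{cases}$$
The first case applies whenever $k\ge\|x\|$. So the sequence $q_k(x)$ is eventually constant, and we call its final value $q(x)$. The map $q$ has two properties.

(i) *$|u(q(x))-u(x)|\le1/2$ for all $x$.* This holds for every $q_k$ by induction. In the first case nothing changes, and in the second both $x$ and $q_k(x)$ lie in $B_{D_k}(y)$.

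(ii) *If $S$ is a $k$-set with $d(S,K_k)>D_{k-1}$, then $q(S)$ has at most $n+1$ points.* Indeed, $q_{k-1}(S)$ is a $(k+2D_{k-1})$-set that misses $K_k$. So $q_k(S)$ has at most $n+1$ points, and $q(x)$ is determined by $q_k(x)$.

Let $E_i$ be the set of those $x$ for which $i$ is the least index with $u_i(q(x))=1$. These sets cover $X$. By (i), $u_i\ge1/2$ on $\bar E_i$, so the sets $\bar E_i\cap\nu X$ form a closed shrinking of $\{U_i\}$. By (ii), any $n+2$ of the $E_i$ diverge. Lemma 2.2 shows that the shrinking has multiplicity at most $n+1$, which is (D2). ∎

**Proposition 4.2.** *If $\operatorname{asdim}X\le m<\infty$ and $\dim\nu X\le n$, then $\operatorname{asdim}X\le n$.*

*Proof.* Fix $r>0$. We shall find a cover as in (A1). For each integer $k\ge1$, choose uniformly bounded $(2k+r)$-disjoint families $\mathcal U^k_0,\dots,\mathcal U^k_m$ covering $X$. Let $X^k_i$ be the union of the members of $\mathcal U^k_i$.

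Call a map $c:Y\to\{0,\dots,m\}$ a *$k$-coloring* of $Y\subset X$ if

- (a) $d(x,X^k_{c(x)})<k$ for every $x\in Y$;
- (b) every $r$-set in $Y$ receives at most $n+1$ colors.

*It suffices to find, for some $k$, a $k$-coloring of the complement of a bounded set $K$.* Given one, label each $x\notin K$ by its color $c(x)$ together with the unique $U\in\mathcal U^k_{c(x)}$ such that $d(x,U)<k$. Points of the same color at distance at most $r$ have the same label. So the labels give a uniformly bounded partition of $X\setminus K$, and each $r$-set meets at most $n+1$ parts. Merge $K$ and all parts at distance at most $r$ from $K$ into one bounded set. An $r$-set that meets $K$ lies in this set, and any other $r$-set meets no more parts than before. This is the required cover.

Suppose that no such $k$ and $K$ exist. A violation of (a) or (b) involves at most $n+2$ points. Hence, by compactness of $\{0,\dots,m\}^Y$, a set $Y$ has a $k$-coloring whenever all its finite subsets do. We can therefore choose finite sets $F_1,F_2,\dots$ such that $F_k$ has no $k$-coloring and
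$$d\bigl(F_k,\ \{x_0\}\cup F_1\cup\dots\cup F_{k-1}\bigr)>k.$$
Collect the points at which (a) forbids color $i$:
$$N_i=\bigcup_k\{x\in F_k: d(x,X^k_i)\ge k\}.$$
Every $x\in F_k$ lies in some $X^k_i$, and for this $i$ we have $d(x,N_i)\ge k$. So an $R$-set that meets every $N_i$ contains a point of some $F_k$ with $k\le R$. Thus $N_0,\dots,N_m$ diverge.

By Lemma 2.2, the open sets $\nu X\setminus\bar N_i$ cover $\nu X$. Take an open shrinking of multiplicity at most $n+1$, with Urysohn functions $u_0,\dots,u_m$. Extend $u_i$ by zero over $\bar N_i$, and then over $\bar X$ by Tietze's theorem. The conditions
$$\max_iu_i>2/3,\qquad \#\{i:u_i\ge1/3\}\le n+1$$
define an open neighborhood of $\nu X$, so they hold outside a bounded subset of $X$. Choose $k$ so large that they hold on $F_k$ and that each $u_i$ varies by at most $1/3$ on every $r$-set in $F_k$.

Give each $x\in F_k$ a color $i$ with $u_i(x)>2/3$. Then $x\notin N_i$, which is (a). If $S\subset F_k$ is an $r$-set and $y\in S$, every color $i$ used on $S$ satisfies $u_i(y)>1/3$. This gives (b). So $F_k$ has a $k$-coloring, a contradiction. ∎

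**Theorem 4.3** (Dranishnikov). *If $X$ is an unbounded proper metric space with $\operatorname{asdim}X<\infty$, then $\operatorname{asdim}X=\dim\nu X$.*

*Proof.* The corona is nonempty, so Proposition 4.1 gives $0\le\dim\nu X\le\operatorname{asdim}X$. Apply Proposition 4.2 with $n=\dim\nu X$. ∎

Unboundedness is implicit in [Dr], since a bounded space has asymptotic dimension $0$ and an empty corona.

REMARK. The use of coarser covers farther from the base point goes back to [D-K-U]. In Proposition 4.1, composition takes care of the transition between scales. Placing a sequence of obstructions far apart is an idea found in [Dr] and [Dy-M]. Shrinking a finite cover in order to lower a dimension already known to be finite is the approach of [B-D-H-M] and [Dy-M]. The compactness principle for colorings is that of de Bruijn and Erdős [dB-E]. A version of it is applied to asymptotic dimension in [B+, Appendix A].

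## §5 Open problem

Problem 1 of [Dr] asks whether Theorem 4.3 holds without the finiteness hypothesis. In a recent preprint, Fukano [F] answers this negatively with a coarse disjoint union $W$ of expanders that has $\operatorname{asdim}W=\infty$ and $\dim\nu W=1$.

In Proposition 4.2, finiteness serves only to supply the families $\mathcal U^k_i$ with a number of colors independent of $k$. The asymptotic property C of [Dr, §8] supplies finitely many colors for each $k$, but their number may grow. Our argument does not decide the following question.

**Problem.** *Does $\operatorname{asdim}X=\dim\nu X$ hold for every unbounded proper metric space with asymptotic property C?*
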